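\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\PVHS}{\text{-}{\mathsf{PVHS}}}

\begin{document}

\title{A short proof of the non-abelian Fixed Part Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the non-abelian Fixed Part Theorem of Esnault--Kerz. The local system is extended inside an arithmetic group, and the non-abelian Hodge locus is controlled by the Schwarz lemma and the maximum principle. We also show that for non-unipotent monodromy at infinity the formal condition in the theorem has to take the parabolic structure into account.
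\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a smooth projective family over a quasi-projective base, monodromy is the only obstruction to spreading a rational Hodge class from one fibre to the total space. This is Deligne's Fixed Part Theorem. Esnault and Kerz \cite{EK24} prove a version in which the Hodge class is replaced by a variation of Hodge structure with integral monodromy, and in which the family need not be proper. The purpose of this note is to give a simpler proof of their theorem.

\smallskip

We keep their terminology. Let $K$ be one of $\Q,\R,\C$. A polarized variation of $K$-Hodge structure $(\LL,\sF,Q)$ is called a $K\PVHS$, see Section~\ref{sec:reminder}. It is a $(\Z)K\PVHS$ if its monodromy representation can be defined over $\Z$.

A morphism $f\colon X\to S$ of connected quasi-projective complex manifolds is {\it good} if $X=\overline X\setminus D$, where $\overline X\to S$ is smooth and projective with connected fibres and $D$ is a relative normal crossings divisor. Such an $f$ is a topological fibre bundle. We fix $s\in S$ and make the following assumption.

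\smallskip\noindent
{\bf Ass:} $f$ is good, and we are in one of the following cases:
\begin{itemize}
\item[I)] $\pi_i(S)=0$ for $i>1$, and $\pi_1(S)$ has a finite subnormal series whose quotients are free of finite rank;
\item[II)] $X_s$ is a curve of negative Euler characteristic;
\item[III)] there is a continuous section of $f$.
\end{itemize}
An object on $X_s$ {\it essentially extends} to $X$ if it extends once $(S,s)$ is replaced by a pointed connected finite \'etale covering.

\begin{thm}[Esnault--Kerz]\label{thm:main}
Assume {\bf Ass}. For a $(\Z)K\PVHS$ $(\LL_s,\sF_s,Q_s)$ on $X_s$ the following are equivalent:
\begin{itemize}
\item[1)] the isomorphism class of $\LL_s$ has finite orbit under $\pi_1(S,s)$;
\item[2)] the $K$-local system $\LL_s$ essentially extends to $X$;
\item[3)] the $(\Z)K\PVHS$ $(\LL_s,\sF_s,Q_s)$ essentially extends to $X$;
\item[4)] the $K\PVHS$ $(\LL_s,\sF_s,Q_s)$ extends to $X_\Delta=f^{-1}(\Delta)$, where $\Delta$ is some contractible open neighborhood of $s$;
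\item[5)] $\sF_s$ extends to a relatively Griffiths transversal, parabolic filtration $\hat\sF$ by subbundles of the formal isomonodromic Deligne extension $\hat\sE$.
\end{itemize}
\end{thm}

Let us explain 5). The local system $\LL_s$ extends uniquely to $X_\Delta$, and its monodromy along $D$ is quasi-unipotent. Let $\sE$ be its Deligne extension to $\overline X_\Delta$, with the eigenvalues of the residues in $[0,1)$, see \cite[II.5.4, II.5.5]{Del70}. Then $\hat\sE$ is the completion of $\sE$ along $\overline X_s$. Near a smooth point of $D$, with local equation $z$, take the smallest $n$ such that the monodromy becomes unipotent on the covering $z=w^n$. Let $\sE'$ be the Deligne extension on this covering. Away from $w=0$ it is the pullback of $\sE$. We call $\hat\sF$ {\it parabolic} if, at all such points, its pullback extends from $w\neq0$ to a filtration of $\hat\sE'$ by subbundles.

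\begin{rmk}\label{rmk:parabolic}
The word ``parabolic'' does not appear in \cite[Thm.~1.1]{EK24}, and this is the only difference between the two statements. It imposes no condition if $f$ is proper or if the monodromy along $D$ is unipotent. In general it cannot be omitted: without it the implication 5) $\Rightarrow$ 1) is false, see Appendix~\ref{app:example}.
\end{rmk}

The two substantial implications are 1) $\Rightarrow$ 3) and 5) $\Rightarrow$ 1). For the first, let $M$ be the Zariski closure of the monodromy of $\LL_s$. We construct the extension of $\LL_s$ directly with values in $M(\Z)$, using Borel's theorem on isogenies and the congruence subgroup of level $3$, see Proposition~\ref{prop:group}. This one step takes the place of the Clifford theory, the $\ell$-adic lifting, the Galois descent and the Jordan--Zassenhaus theorem in \cite[Sec.~4, App.~B]{EK24}. To extend the Hodge filtration we rely, as Esnault and Kerz do, on the existence and uniqueness of pluri-harmonic metrics.

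For 5) $\Rightarrow$ 1) we study the function
\[
P=\prod_p\big|\det (Q|_{\sF^p})\big|
\]
on a family of Griffiths transversal filtrations over curves. A filtration can leave the period domain, or cease to consist of subbundles, only at a zero of $P$. A count of weights shows that no zeros come in from the punctures. The Schwarz lemma and the maximum principle show that no zeros appear in a limit. This part uses only classical Hodge theory. It dispenses with the following inputs of \cite[Sec.~6, App.~A]{EK24}: continuity of harmonic metrics in families, stability and boundedness of Higgs bundles, openness for nilpotent orbits, the converse of the nilpotent orbit theorem with parameters, and Artin approximation.

\smallskip

Earlier forms of the theorem are due to Jost--Zuo \cite{JZ01} and Katzarkov--Pantev \cite{KP02}, see also Landesman--Litt \cite{LL24}. Condition 5) goes back to Litt, see \cite[Cor.~4.4.3]{Lit24}. The plan of our proof is that of \cite{EK24}: one looks for an extension with the same algebraic monodromy group, and, building on Simpson \cite[Sec.~12]{Sim97}, one reduces to curves and shows that Hodge filtrations are open and closed in a flag space. The rotation of the Higgs field in Section~\ref{sec:hodgeext} is Simpson's \cite[Lem.~4.1]{Sim92}. Splitting an isogeny over a torsion free arithmetic subgroup is a standard device, see for example \cite{LV17}, and so is the use of irreducibility to bound a sequence of metrics, compare \cite{Cor88}. The Schwarz lemma is the basis of \cite{Del87}. Together with Griffiths' line bundle, whose Hodge metric is our $P$, it is applied to non-abelian Hodge loci by Engel--Tayou \cite{ET23}. Formal and analytic isomonodromic deformations of parabolic subbundles are compared by means of Quot spaces in \cite{Ram26}.

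\section{Extensions of integral representations}\label{sec:group}

\subsection{Fundamental groups}
Fix $x\in X_s$ and consider the finitely generated groups $H=\pi_1(X_s,x)$ and $G=\pi_1(X,x)$. The cases I)--III) enter only through the following lemma. It is known, see \cite{And74} and \cite[Sec.~2]{EK24}; we include a direct proof.

\begin{lem}\label{lem:pi1}
Under {\bf Ass} the map $H\to G$ is injective, and
\begin{itemize}
\item[$(\star)$] every finite index subgroup $H'\subset H$ contains $G'\cap H$ for some finite index subgroup $G'\subset G$.
\end{itemize}
\end{lem}

\begin{proof}
The kernel of $H\to G$ is the image of $\pi_2(S)$. It is trivial in case I). It is trivial in case III) because $\pi_2(X)\to\pi_2(S)$ is onto, and in case II) because $H$ has no non-trivial abelian normal subgroup.

In $(\star)$ we may assume that $H'$ is characteristic in $H$. If $G=H\rtimes\Gamma$ we take $G'=H'\rtimes\Gamma$. This settles III). It also settles I), as $(\star)$ is transitive and an extension with free quotient splits.

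In case II) let $Y\to X_s$ be the covering with group $H/H'$, and let $G'$ be the kernel of the conjugation action of $G$ on $H_1(H',\Z/3)$. The deck transformation defined by an element of $G'\cap H$ acts on $H_1(Y,\Z)$ with finite order and trivially modulo $3$, hence trivially by Minkowski's lemma. Its Lefschetz number is therefore $\chi(Y)\neq0$. The fixed point formula, applied over a compact surface onto which $X_s$ retracts, shows that it has a fixed point. So it is the identity.
\end{proof}

\subsection{The extension}

\begin{prop}\label{prop:group}
Let $H\subset G$ be a normal subgroup satisfying $(\star)$. Let $\rho\colon H\to\GL_r(\Z)$ be a representation and $M\subset\GL_{r,\Q}$ the Zariski closure of its image. Assume that $M^0$ is semisimple and that the isomorphism class of $\rho\otimes\C$ has finite orbit under $G$. Then $\rho$ extends to a homomorphism $G_1\to M(\Z)=M(\Q)\cap\GL_r(\Z)$ on a finite index subgroup $G_1\subset G$ containing $H$.
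\end{prop}

\begin{proof}
Passing to the stabilizer, we may assume that the orbit is a point. Consider the group
\[
\tilde G=\{(g,u)\in G\times M(\Z)\ :\ u\rho(h)u^{-1}=\rho(ghg^{-1})\text{ for all }h\in H\}.
\]
The graph $\tilde H$ of $\rho$ is a normal subgroup of $\tilde G$. The kernel of $\tilde G\to G$ lies in the center of $M$, which is finite.

We claim that the image of $\tilde G\to G$ has finite index. Let $N$ and $Z$ be the normalizer and the centralizer of $M$ in $\GL_r$. The reductive group $M$ acts trivially on $\mathrm{Lie}\,N/\mathrm{Lie}\,M$. So an $M$-stable complement to $\mathrm{Lie}\,M$ in $\mathrm{Lie}\,N$ lies in $\mathrm{Lie}\,Z$, and $M^0\to(N/Z)^0$ is an isogeny. Let $A$ be the $\Z$-span of $\rho(H)$ in the matrix algebra. Conjugation embeds $N/Z$ into $\GL(A\otimes\Q)$. By assumption, for $g\in G$ the map $\rho(h)\mapsto\rho(ghg^{-1})$ is conjugation by a complex matrix. This matrix normalizes $M$ and the lattice $A$, so we get a homomorphism
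\[
G\to (N/Z)(\Q)\cap\GL(A).
\]
An isogeny maps arithmetic subgroups onto arithmetic subgroups \cite[Thm.~8.9]{Bor69}. Hence the group on the right is commensurable with the image of $M(\Z)$, which proves the claim.

By $(\star)$ there is a finite index subgroup $G'\subset G$ with $\rho(G'\cap H)\equiv1 \bmod 3$. Set
\[
\tilde G_1=\tilde H\cdot\{(g,u)\in\tilde G\ :\ g\in G',\ u\equiv1\bmod 3\}.
\]
This is a finite index subgroup of $\tilde G$. Suppose that $(1,c)=(h,\rho(h))\cdot(g,u)$ is one of its elements. Then $h=g^{-1}\in G'\cap H$, so $c\equiv1\bmod3$. As $c$ has finite order, $c=1$. Thus $\tilde G_1$ is the graph of the required homomorphism.
\end{proof}

\section{Reminder on Hodge theory}\label{sec:reminder}

We list the results from the literature which enter the rest of the proof.

\subsection{Global results}
A {\it polarized $\C$-Hodge structure} consists of a complex vector space $V$, a hermitian form $Q$, and an orthogonal decomposition $V=\bigoplus V^p$ such that $(-1)^pQ$ is positive definite on $V^p$. Its Hodge filtration is $\sF^p=\bigoplus_{q\ge p}V^q$ and its Hodge metric is $h=\sum(-1)^pQ|_{V^p}$. Thus a filtration is a Hodge filtration if and only if $Q$ is non-degenerate on each $\sF^p$, with the signature prescribed by the dimensions of the graded pieces.

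A $\C\PVHS$ is a local system $\LL$ with a flat hermitian form $Q$ and a Griffiths transversal filtration $\sF$ of $\LL\otimes\sO$ by subbundles which is a Hodge filtration at every point. For a $K\PVHS$ of weight $w$, with $K=\Q$ or $\R$, one asks in addition that $\LL$ be a $K$-local system, that the bilinear form $\sqrt{-1}^{\,w}Q(v,\overline{v'})$ be defined over $K$, and that $\overline{V^p}=V^{w-p}$ at every point.

\begin{thm}[Deligne, Schmid]\label{thm:global}
Let $U$ be a connected quasi-projective manifold.
\begin{itemize}
\item[i)] Every $\C\PVHS$ on $U$ is of the form $\bigoplus\LL_i\otimes W_i$, where the $\LL_i$ are $\C\PVHS$ with simple local systems and the $W_i$ are polarized $\C$-Hodge structures.
\item[ii)] Two $\C\PVHS$ on the same local system whose Hodge filtrations agree at one point have the same Hodge filtration.
\item[iii)] A $(\Z)\C\PVHS$ on $U$ has quasi-unipotent monodromy at infinity, and the Zariski closure of its monodromy group has semisimple identity component.
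\item[iv)] Up to isomorphism, only finitely many complex local systems of given rank underlie a $(\Z)\C\PVHS$ on $U$.
\end{itemize}
\end{thm}

See \cite{Del87}, \cite[Sec.~4.2]{Del71} and \cite[4.5, 7.24]{Sch73}. The proofs of iii) and iv) need no compatibility of the lattice with $\sF$ or $Q$. Indeed, iii) is Kronecker's theorem on algebraic integers, applied to the local eigenvalues and to the determinants of the simple constituents on finite coverings. For iv), the Schwarz lemma below bounds the trace of each loop. These traces are integers, and finitely many of them determine a semisimple representation.

\subsection{Local results}
Let $\LL$ be a local system with unipotent monodromy and a flat perfect hermitian form $Q$ on the punctured disc $0<|z|<1$. Let $V$ be its space of multivalued sections, and write the monodromy as $\exp(-2\pi\sqrt{-1}N)$ with $N$ nilpotent. The sections $z^Nv$ identify the Deligne extension with $V\otimes\sO$, and $N$ is the residue. As $N$ is self-adjoint, the hermitian form at the point $z$ is given in this trivialization by
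\begin{equation}\label{eq:Q}
Q_z(v,v')=Q(\exp(-\ell N)v,v'),\qquad \ell=-\log|z|^2 .
\end{equation}
Let $W$ be the weight filtration of $N$. It satisfies $NW_k\subset W_{k-2}$, the maps $N^k\colon\gr^W_k\to\gr^W_{-k}$ are bijective, and $Q(W_j,W_k)=0$ for $j+k<0$. Its formation commutes with tensor and exterior products.

\begin{thm}[Griffiths, Schmid]\label{thm:local}
Let $(\LL,\sF,Q)$ be a $\C\PVHS$ with Hodge norm $\|\cdot\|$.
\begin{itemize}
\item[i)] {\rm (Schwarz lemma.)} On the unit disc, every flat section $v$ satisfies $\|v(z)\|\le C\|v(z')\|$ for $|z|,|z'|\le1/2$, where $C$ depends only on the rank.
\item[ii)] On a Riemann surface, $-\log\|e\|$ is subharmonic for every local generator $e$ of the line bundle $\bigotimes_p\det\sF^p$.
\item[iii)] On the complement of a normal crossings divisor with unipotent local monodromy, $\sF$ extends to a filtration of the Deligne extension by subbundles.
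\item[iv)] On the punctured disc with unipotent monodromy, the resulting filtration at $z=0$ satisfies $N^k(\sF^p\gr^W_k)=\sF^{p-k}\gr^W_{-k}$ for $k\geq0$. A holomorphic section $\sigma$ of the Deligne extension with $\sigma(0)\in W_m\setminus W_{m-1}$ satisfies $\|\sigma\|^2\asymp\ell^m$ as $z\to0$.
\end{itemize}
\end{thm}

Here and below, $\bigotimes_p$ runs over the finitely many $p$ with $0<\mathrm{rk}\,\sF^p<\mathrm{rk}\,\LL$. For i) and ii) see \cite[10.1, 7.15]{Gri70} and \cite[Sec.~1]{Del87}. For iii) and iv) see \cite[4.12, 6.6, 6.16]{Sch73} and \cite[5.21]{CKS86}. Complex variations are treated explicitly in \cite{SS22} and \cite{Den23}.

\subsection{Pluri-harmonic metrics}
A hermitian metric $h$ on a flat bundle $(E,\nabla)$ determines a unique decomposition $\nabla=\nabla_h+\theta+\theta^*$, with $\nabla_h$ unitary and $\theta$ of type $(1,0)$. It is {\it pluri-harmonic} if
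\[
\nabla^\lambda=\nabla_h+\lambda\theta+\overline\lambda\theta^*
\]
is flat whenever $|\lambda|=1$. Near the boundary of a normal crossings compactification, write $\theta=\sum A_i\,dz_i/z_i+\sum B_j\,dz_j$. The metric is {\it tame} if the characteristic polynomials of the $A_i$ and $B_j$ extend holomorphically. The roots of the polynomial of $A_i$ along $z_i=0$ are then the {\it residual eigenvalues}, and $h$ is {\it purely imaginary} if they lie in $\sqrt{-1}\,\R$. These notions do not depend on the compactification. A Hodge metric has all three properties, its $\theta$ being nilpotent.

\begin{thm}[Jost--Zuo, Mochizuki; see {\cite[Thm.~1.1]{Moc04}, \cite[Part~5]{Moc07}}]\label{thm:harmonic}
A simple local system on a quasi-projective manifold has a tame, purely imaginary pluri-harmonic metric, which is unique up to a positive constant.
\end{thm}

\section{Extensions of Hodge filtrations}\label{sec:hodgeext}

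\begin{prop}\label{prop:hodgeext}
Let $f\colon X\to S$ be good, and let $\LL$ be a complex local system on $X$ with finite determinant such that $\LL|_{X_s}$ is simple. Then every $\C\PVHS$ on $\LL|_{X_s}$ extends to a $\C\PVHS$ on $\LL$.
\end{prop}

\begin{proof}
Let $(E,\nabla)$ be the flat bundle of $\LL$, let $r$ be its rank, and let $h$ be the metric given by Theorem~\ref{thm:harmonic}. By uniqueness on $X_s$, we can scale $h$ so that it restricts to the Hodge metric. By uniqueness for $\det\LL$, the metric $\det h$ is flat, that is $\mathrm{tr}\,\theta=0$.

The residual eigenvalues of $\theta$ along the smooth locus of $D$ are purely imaginary, and they are the roots of a monic polynomial with holomorphic coefficients. So they are locally constant. They vanish over $s$, hence they vanish everywhere. It follows that on each fibre $X_t$ the metric $h$ is tame and purely imaginary for each $\nabla^\lambda$.

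Fix $\lambda$ of infinite order with $|\lambda|=1$. On $X_s$, multiplication by $\lambda^{-p}$ on the $p$-th Hodge summand is an isomorphism from $\nabla$ to $\nabla^\lambda$. Since $f$ is a fibre bundle and $S$ is connected, over every contractible open subset of $S$ there is then a flat isomorphism
\[
\phi\colon(E,\nabla)\to(E,\nabla^\lambda).
\]
As $\mathrm{tr}\,\theta=0$, its determinant is constant, and we normalize it to be $1$. By Schur's lemma this fixes $\phi$ up to an $r$-th root of unity, so $\Phi=\phi^r$ is defined on all of $X$.

By uniqueness on $X_t$, the metrics $\phi^*h$ and $h$ are proportional on each fibre. They have the same determinant, so $\phi$ is unitary. Comparing the decompositions of $\nabla$ and $\nabla^\lambda$, we obtain
\[
\nabla_h\Phi=0,\qquad \Phi\,\theta=\lambda^r\theta\,\Phi .
\]
On the $p$-th Hodge summand over $X_s$, the map $\Phi$ is multiplication by $c\lambda^{-rp}$ for a constant $c$, and these numbers are distinct. Let $E^p$ be the corresponding eigenbundles on $X$. Then $E=\bigoplus E^p$ is an orthogonal decomposition preserved by $\nabla_h$, the form $\theta$ lowers $p$ by one, and $\theta^*$ raises $p$ by one. So $\sF^p=\bigoplus_{q\ge p}E^q$ is holomorphic and Griffiths transversal, and $Q=\sum(-1)^ph|_{E^p}$ is flat.
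\end{proof}

\section{Non-abelian Hodge loci in families of curves}\label{sec:curves}

In this section $T$ is a contractible Riemann surface with a base point $0$, and $\overline Y\to T$ is a smooth projective family of connected curves. The complement $Y$ of a finite union $D$ of disjoint sections is homotopy equivalent to each of its fibres. Let $\LL$ be a complex local system on $Y$ with unipotent monodromy along $D$, let $Q$ be a flat perfect hermitian form on $\LL$, and let $\sE$ be the Deligne extension.

\begin{thm}\label{thm:curves}
Let $(\LL|_{Y_0},\sF_0,Q)$ be a $\C\PVHS$. Assume that $\sF_0$ extends to a relatively Griffiths transversal filtration by subbundles of the completion of $\sE$ along $\overline Y_0$. Then $\LL|_{Y_t}$ underlies a $\C\PVHS$ for every $t\in T$.
\end{thm}

The proof is given in Subsection~\ref{ss:proofcurves}.

\subsection{The flag space}
Let $\psi\colon B\to T$ be the analytic space which represents the finite filtrations $\sF$ of $\sE$ by coherent subsheaves, with quotients flat over the base, such that
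\[
\nabla\sF^p\subset\sF^{p-1}\otimes\Omega^1_{\overline Y/T}(\log D).
\]
It is a closed subspace of Grothendieck's relative flag space, see \cite{Gro61} and \cite[2.A.1]{HL10}. Fixing the ranks $r_p$ and the degrees of the $\sF^p$ decomposes $B$ into countably many open and closed subspaces, each proper over $T$. Let $B^\circ$ be the set of $\xi\in B$ for which $\sF_\xi$ consists of subbundles on $\overline Y_{\psi(\xi)}$ and defines a $\C\PVHS$ on $Y_{\psi(\xi)}$ polarized by $Q$.

The universal sheaves $\sF^p$ on $B\times_T\overline Y$ are locally free, since they are flat over $B$ and torsion free on the fibres, which are smooth curves. A local generator of $\bigotimes_p\det\sF^p$ gives a local holomorphic section
\[
e\quad\text{of}\quad\bigotimes\nolimits_p{\textstyle\bigwedge^{r_p}}\sE .
\]
It vanishes exactly where some $\sF^p_\xi$ fails to be a subbundle, so at finitely many points of each fibre. Outside $D$ we define the continuous function
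\[
P=|Q(e,e)| .
\]
Where $P\neq0$, the form $Q$ is non-degenerate on every $\sF^p$. For $\xi\in B^\circ$ the vector $e$ has pure Hodge type, so $P=\|e\|^2$. In that case $-\log P(\xi,\cdot)$ is subharmonic by Theorem~\ref{thm:local}~ii).

\subsection{Openness}

\begin{lem}\label{lem:puncture}
Let $\xi_0\in B^\circ$, and let $z$ be a local equation of $D$ at a point above $\psi(\xi_0)$. There are $c,\epsilon>0$ such that $P(\xi,z)\ge c$ for all $\xi\in B$ near $\xi_0$ and $0<|z|\le\epsilon$.
\end{lem}

\begin{proof}
We trivialize $\sE$ as in \eqref{eq:Q}. Since $\LL$ is a local system on the total space, $V$, $N$ and $Q$ do not depend on the point of $T$. For $\xi$ near $\xi_0$ the $\sF^p_\xi$ are subbundles near $z=0$, and their fibres at $z=0$ form a filtration of $V$. Put $d^p_k=\dim\sF^p_\xi\gr^W_kV$. Griffiths transversality gives $N\sF^p_\xi\subset\sF^{p-1}_\xi$, so
\[
d^p_k\le d^{p-k}_{-k}\qquad(k>0).
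\]
Using bases of the $\sF^p_\xi$ adapted to $W$, we see that the exact weight of the vector $e(\xi,0)$ is $\sum_p\sum_kk\,d^p_k$. This number equals
\[
\sum_{k>0}k\sum_p(d^p_k-d^p_{-k})\ \le\ \sum_{k>0}k\sum_p(d^{p-k}_{-k}-d^p_{-k})\ =\ \sum_{k>0}k^2\dim\gr^W_kV\ =:\ m .
\]
The bound $m\ge0$ is independent of $\xi$. It is attained at $\xi_0$, by the first part of Theorem~\ref{thm:local}~iv).

Thus $e(\xi,0)\in W_m$, and so $Q(N^je(\xi,0),e(\xi,0))=0$ for $j>m$. Moreover $e(\xi,z)-e(\xi,0)=O(|z|)$, and $|z|$ decays faster than any power of $\ell$. Formula \eqref{eq:Q} now gives
\[
P(\xi,z)=a(\xi)\,\ell^m+O(\ell^{m-1}),\qquad a(\xi)=\tfrac1{m!}\,|Q(N^me(\xi,0),e(\xi,0))|,
\]
uniformly for $\xi$ near $\xi_0$. The second part of Theorem~\ref{thm:local}~iv) says that $P(\xi_0,z)\asymp\ell^m$, so $a(\xi_0)>0$. As $a$ is continuous, the lemma follows.
\end{proof}

\begin{prop}\label{prop:open}
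The set $B^\circ$ is open in $B$.
\end{prop}

\begin{proof}
Let $\xi$ be close to $\xi_0\in B^\circ$. By compactness, $\sF_\xi$ consists of subbundles, and it is a Hodge filtration outside the discs $|z|<\epsilon$ of Lemma~\ref{lem:puncture}. On each set $0<|z|\le\epsilon$ the form $Q$ is non-degenerate on all $\sF^p_\xi$. Its signatures are therefore the same as on the boundary circle, so $\sF_\xi$ is a Hodge filtration there as well.
\end{proof}

\subsection{Closedness}

\begin{prop}\label{prop:closed}
If $\LL$ is simple, then $B^\circ$ is closed in $B$.
\end{prop}

\begin{proof}
Let $\xi_n\in B^\circ$ converge to $\xi\in B$, and put $t_n=\psi(\xi_n)$ and $t=\psi(\xi)$.

\smallskip
{\it Step 1: $\sF_\xi$ is a Hodge filtration at every $x\in Y_t$ with $e(\xi,x)\ne0$.}
Choose $x_n\in Y_{t_n}$ converging to $x$. By parallel transport we view the Hodge metric of $\xi_n$ at $x_n$ as a metric $h_n$ on $\LL_x$. A loop in $Y_t$ based at $x$ can be pushed into $Y_{t_n}$ and covered there by a chain of coordinate discs whose length does not depend on $n$. By the Schwarz lemma, the operator norm of its monodromy with respect to $h_n$ is bounded in $n$. As $\LL$ is simple, finitely many such monodromies span $\mathrm{End}(\LL_x)$, by Burnside's theorem. So the $h_n$-operator norms are uniformly bounded on bounded subsets of $\mathrm{End}(\LL_x)$.

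We apply this to the unitary group of a fixed metric on $\LL_x$, which is transitive on the unit sphere. We find that the ratio of the largest to the smallest eigenvalue of $h_n$ is bounded. Since $\det h_n=|\det Q|$ is constant, the $h_n$ stay in a compact set of positive definite forms. Choose $h_n$-orthonormal bases adapted to the Hodge decompositions. A subsequence converges to a basis adapted to $\sF_{\xi,x}$ in which $Q$ is diagonal with the required signs.

\smallskip
{\it Step 2: $e(\xi,x)\neq0$ for every $x\in\overline Y_t$.}
Choose a relative coordinate $z$ centered at $x$, which is an equation of $D$ if $x\in D$. By Step 1, $P(\xi,\cdot)$ is positive on a small circle $|z|=\epsilon$. So there is $c>0$ with $P(\xi_n,\cdot)\ge c$ on this circle for all large $n$. The function $-\log P(\xi_n,\cdot)$ is subharmonic on the punctured disc. It is bounded above near $z=0$, by continuity if $x\notin D$ and by Lemma~\ref{lem:puncture} if $x\in D$. The maximum principle gives $P(\xi_n,z)\ge c$ for $0<|z|\le\epsilon$. In the limit,
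\[
P(\xi,z)\ge c\qquad\text{for }0<|z|\le\epsilon .
\]
If $e(\xi,x)$ were zero, then \eqref{eq:Q}, with $N=0$ if $x\notin D$, would give $P(\xi,z)=O(|z|^2\ell^j)$ for some $j$. This is a contradiction.

\smallskip
The two steps together say that $\xi\in B^\circ$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:curves}}\label{ss:proofcurves}
Let $\xi_0\in B^\circ$ be the point defined by $\sF_0$, and let $\tau$ be a coordinate on $T$ centered at $0$. The formal extension gives a homomorphism $\sO_{B,\xi_0}\to\C[[\tau]]$ sending $\tau$ to $\tau$. So $\tau$ is not nilpotent in $\sO_{B,\xi_0}$, and by the Nullstellensatz $\psi$ is not constant on any neighborhood of $\xi_0$. By Proposition~\ref{prop:open} some connected neighborhood of $\xi_0$ lies in $B^\circ$. Its image in $T$ is connected and is not a point. Hence $\LL|_{Y_t}$ underlies a $\C\PVHS$ for uncountably many $t$.

By Theorem~\ref{thm:global}~i), $\LL$ is semisimple and each of its simple constituents has the same property. It remains to show that a simple $\LL$ with this property underlies a $\C\PVHS$ on all fibres. Its flat hermitian form $Q$ is unique up to a real factor. So, after shifting the filtration by one if necessary, each of the given variations is polarized by $Q$. By Theorem~\ref{thm:local}~iii) it defines a point of the set $B^\circ$ attached to $(\LL,Q)$. Thus $\psi(B^\circ)$ is uncountable.

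By Propositions~\ref{prop:open} and~\ref{prop:closed}, $B^\circ$ is a union of connected components of $B$. There are only countably many, so one of them has uncountable image. This image is a closed analytic subset of $T$ by Remmert's proper mapping theorem, so it is all of $T$. \qed

\section{Proof of the main theorem}\label{sec:proof}

It is immediate that 3) implies 2) and 4), and that 2) implies 1).

\subsection{Proof of 1) $\Rightarrow$ 3)}
Choose a lattice in $\LL_s$ and let $M$ be the Zariski closure of the monodromy. By Theorem~\ref{thm:global}~iii) and Lemma~\ref{lem:pi1}, Proposition~\ref{prop:group} applies. The subgroup $G_1\supset H$ corresponds to a finite \'etale covering of $S$. After this base change, $\LL_s$ extends with its lattice to a local system $\LL$ on $X$ with monodromy in $M(\Z)$.

Write the complexified variation on $X_s$ as $\bigoplus\LL_{i,s}\otimes W_i$, by Theorem~\ref{thm:global}~i). This is a decomposition of $M$-modules, so it extends to $\LL\otimes_K\C=\bigoplus\LL_i\otimes W_i$. Each $\det\LL_i$ is given by a character of $M$, hence is finite. Proposition~\ref{prop:hodgeext} extends the variation on each $\LL_{i,s}$ to $\LL_i$. So $(\sF_s,Q_s)$ extends to a $\C\PVHS$ on $\LL\otimes_K\C$.

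Let now $K=\Q$ or $\R$, and let $w$ be the weight. The bilinear form attached to $Q$ is flat and is defined over $K$ on $X_s$, so it is defined over $K$ on $X$. If $\bigoplus V^p$ is the Hodge decomposition, then the summands $\overline{V^{w-p}}$ define a second $\C\PVHS$ on $\LL\otimes_K\C$. The two agree on $X_s$, so they agree on $X$ by Theorem~\ref{thm:global}~ii). Thus the extension is a $(\Z)K\PVHS$.

\subsection{Proof of 4) $\Rightarrow$ 5)}
In a chart of $\overline X_\Delta$ in which $D=\{z_1\cdots z_k=0\}$, take the covering $z_i=w_i^{n_i}$, with the $n_i$ minimal such that the monodromy becomes unipotent. By Theorem~\ref{thm:local}~iii) the Hodge filtration extends to subbundles of the Deligne extension $\sE'$ on this covering. The bundle $\sE$ is the Galois invariant part of the direct image of $\sE'$. Taking invariant direct images is exact and preserves local freeness. So the Hodge filtration extends to subbundles of $\sE$, which are Griffiths transversal by continuity. Their completion is parabolic by construction.

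\subsection{Proof of 5) $\Rightarrow$ 1)}
We may assume that $S$ and $X_s$ have positive dimension. By the theorems of Bertini and Lefschetz \cite[II.1.1]{GM88}, there is a smooth affine curve in $S$ through $s$ whose fundamental group surjects onto $\pi_1(S,s)$. We replace $S$ by this curve. After removing finitely many points other than $s$ from it, general hyperplanes cut out a smooth relative curve in $\overline X$, fibrewise transversal to $D$, whose open part $X'$ has the property that $\pi_1(X'_s)\to\pi_1(X_s)$ is onto. Restriction from $X_s$ to $X'_s$ is then injective on isomorphism classes of local systems. It is $\pi_1(S,s)$-equivariant and it preserves condition 5). So we may assume that the fibres of $f$ are curves too.

Let $T$ be the universal covering of $S$, with a base point $0$ above $s$. It is contractible, so $\LL_s$ extends with its lattice to a local system $\LL$ on $X_T=X\times_ST$. Let $\pi\colon Y\to X_T$ be a connected finite \'etale covering which trivializes the lattice modulo $3$. It extends to a covering $\overline Y\to\overline X_T$ given by $z=w^k$ near each boundary point, so $\overline Y\to T$ is as in Section~\ref{sec:curves}. A quasi-unipotent integral matrix congruent to $1$ modulo $3$ is unipotent. Hence $\pi^*\LL$ has unipotent local monodromy, and each $k$ is a multiple of the corresponding integer $n$ of Section~\ref{sec:intro}.

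For unipotent monodromy the Deligne extension commutes with pullback. As $\hat\sF$ is parabolic, it therefore induces a filtration by subbundles of the formal Deligne extension of $\pi^*\LL$. This filtration is Griffiths transversal, since it is so outside the boundary.

By Theorem~\ref{thm:curves}, $\pi^*\LL\otimes\C$ underlies a $\C\PVHS$ on every $Y_t$. Hence $\pi_*\pi^*\LL\otimes\C$ underlies one on every fibre of $X_T$, and so does its direct summand $\LL\otimes\C$, by Theorem~\ref{thm:global}~i). As $t$ runs through the points above $s$, the restriction of $\LL$ to the fibre over $t$ runs through the orbit $\pi_1(S,s)\cdot[\LL_s]$. So all members of the orbit underlie a $(\Z)\C\PVHS$ on $X_s$. Since $K$-local systems which are isomorphic over $\C$ are isomorphic over $K$, the orbit is finite by Theorem~\ref{thm:global}~iv). \qed

\appendix

\section{The parabolic condition is necessary}\label{app:example}

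We give the example announced in Remark~\ref{rmk:parabolic}. It is not used in the proof of Theorem~\ref{thm:main}.

Let $S$ be the space of triples $(a,b,c)$ of monic quadratic polynomials in one variable such that $abc$ has six distinct roots. Put $\overline X=\mathbb P^1\times S$ and $D=\{abc=0\}$, so that we are in case II). Choose a point $s=(a,b,c)$ with $4a+27b=31c$. Over $X_s$ we consider the family of elliptic curves
\[
y^2=x^3+ab\,x+ab^2,\qquad 4(ab)^3+27(ab^2)^2=31\,a^2b^3c .
\]
It has a smooth fibre at $\infty$, and fibres of Kodaira type II, III and $\mathrm I_1$ at the roots of $a$, $b$ and $c$ respectively. Let $(\LL_s,\sF_s,Q_s)$ be its first cohomology.

\begin{prop}
The filtration $\sF_s$ extends to a relatively Griffiths transversal filtration of $\hat\sE$ by subbundles, but conditions {\rm 1)--4)} of Theorem~\ref{thm:main} fail.
\end{prop}

\begin{proof}
At the roots of $a$, $b$ and $c$ the residues have the eigenvalues $\{\frac16,\frac56\}$, $\{\frac14,\frac34\}$ and $\{0,0\}$. So $\sE_s=\sE|_{\overline X_s}$ has degree $-4$. The periods of $dx/y$ grow like $z^{-1/6}$ at the roots of $a$ and like $z^{-1/4}$ at the roots of $b$. As a section of the line subbundle $\sF^1_s\subset\sE_s$, the form $dx/y$ therefore has simple poles at these four points. It has a simple zero at $\infty$ and generates $\sF^1_s$ elsewhere. Thus $\sF^1_s\cong\sO(-3)$ and $\sE_s/\sF^1_s\cong\sO(-1)$. The obstruction space for deforming this subbundle is
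\[
H^1(\mathbb P^1,\mathcal Hom(\sF^1_s,\sE_s/\sF^1_s))=H^1(\mathbb P^1,\sO(2))=0 .
\]
So $\sF^1_s$ extends to a subbundle of $\hat\sE$. Griffiths transversality is vacuous for a filtration with two consecutive graded pieces.

Suppose that 4) holds. For $t=(a_t,b_t,c_t)$ near $s$, the $j$-invariant of the Hodge structures on $X_t$ extends to a map $j_t\colon\mathbb P^1\to\mathbb P^1$, whose behavior at the punctures is dictated by the local monodromy. It has simple poles at the roots of $c_t$ and no other poles. It takes the value $0$ at the roots of $a_t$, where the monodromy has order $6$, and the value $1728$ at the roots of $b_t$, where the monodromy has order $4$. Hence $j_t=\alpha a_t/c_t$ and $j_t-1728=\beta b_t/c_t$ for constants $\alpha,\beta$. So $a_t,b_t,c_t$ are linearly dependent, which is false for general $t$. Therefore 4) fails, and by Theorem~\ref{thm:main} so do 1)--3).
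\end{proof}

In \cite{EK24} the openness statement used for 5) $\Rightarrow$ 1) is proved for unipotent monodromy, to which one reduces by a ramified covering. The example shows that a formal filtration by subbundles need not survive this reduction.

\end{document}
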